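\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Unconditional flocking of the kinetic CS model]{On the unconditional flocking of the kinetic Cucker--Smale model for arbitrary non-compact data}
\author{Claude}
\date{Autonomous unpublished manuscript}

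\begin{abstract}
We prove that the Cucker--Smale flocking theorem holds without any condition on the support of the initial datum. If the communication weight is nonincreasing and not integrable at infinity, then every weak solution of the kinetic Cucker--Smale (KCS) model with a finite first velocity moment converges, modulo translations, to a single flock. No spatial moment, density or lower bound on the coupling strength is needed. The condition on the weight is necessary, and the translations cannot be dropped. The proof rests on a new Lyapunov inequality, built on the geometric median of the velocities, whose constants depend neither on the dimension nor on the number of particles. We then treat the critical weight $(1+r^2)^{-1/2}$ with coupling strength $\kappa$. For product data, the second spatial moment about the center of mass stays bounded exactly when $|x|^2$ and $e^{2|v|/\kappa}$ are initially integrable, and we determine the decay exponent of the velocity variance. For the classical long-ranged weights we also obtain well-posedness and a uniform-in-time mean-field limit modulo translations under the first velocity moment alone.
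\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The basic theorem on the Cucker--Smale (CS) model says that long-ranged communication produces a flock from every initial configuration \cite{CS,HL}. For the kinetic model, this unconditional form of the theorem has been known only for compactly supported data. Results for non-compact data have required a power-law weight together with tail conditions that become more severe as the weight approaches the critical decay. In this paper we remove these restrictions.

We first fix the model. The positions and velocities of $N$ CS particles in $\bbr^d$ obey
\begin{equation}\label{A-1}
\dot x_i=v_i,\qquad \dot v_i=\frac{\kappa}{N}\sum_{j=1}^N\phi(|x_j-x_i|)(v_j-v_i),
\end{equation}
where $\kappa>0$ is the coupling strength and $\phi$ is the communication weight. The corresponding mean-field equation \cite{HT,HL} is the KCS model:
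\begin{equation}\label{A-2}
\begin{cases}
\displaystyle \partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(L[f]f)=0,\qquad f|_{t=0}=\fin,\\[4pt]
\displaystyle L[f](t,x,v)=\kappa\int_{\bbr^{2d}}\phi(|x-x_\star|)(v_\star-v)\di f_t(x_\star,v_\star).
\end{cases}
\end{equation}
Throughout, $\phi:[0,\infty)\to[0,\infty]$ is nonincreasing and finite on $(0,\infty)$. It may be discontinuous, or singular at the origin. We call it \emph{long-ranged} if
\begin{equation}\label{A-3}
\int_1^\infty\phi(r)\di r=\infty.
\end{equation}
The classical weights $\phi_\beta(r)=(1+r^2)^{-\beta/2}$, $\beta\ge0$, are long-ranged exactly when $\beta\le1$.

Let $D_x$ and $D_v$ be the spatial and velocity diameters of a solution. The method of Ha and Liu \cite{HL}, in its diameter form, rests on the inequality
\begin{equation}\label{A-4}
D_v(t)+\kappa\int_{D_x(0)}^{D_x(t)}\phi(r)\di r\le D_v(0).
\end{equation}
Under \eqref{A-3} it bounds $D_x$, and flocking follows. For compactly supported kinetic data see also \cite{CFRT}, and \cite{Sh} for rough weights. For a Gaussian datum, however, both diameters are infinite and \eqref{A-4} is empty.

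The non-compact theory began with the work of Chen and Yin \cite{CY} on short-ranged weights. Long-ranged weights with unbounded positions and bounded velocities were studied in \cite{WX,HWX}. Ha and Wang \cite{HW} then allowed both variables to be unbounded. They proved weak flocking for $\phi_\beta$ with $\beta<1$ under moment conditions whose order tends to infinity as $\beta\to1$. Markou \cite{Ma} recently lowered these conditions, again for $\beta<1$, and obtained convergence to a spatial profile. At $\beta=1$, the result of \cite{HW} needs bounded velocities, exponential spatial tails and a large coupling strength. Polynomial tails at $\beta=1$ and optimal rates are listed there as open problems. This leaves two questions.
\begin{itemize}
\item (Q1): Does \eqref{A-3} alone force an arbitrary initial distribution to form a flock?
\item (Q2): At the critical exponent, which data flock in the sense of second moments, and at what rate?
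\end{itemize}
We use the following two notions, in which $x_c=\int x\di\fin$ and $v_c=\int v\di\fin$.

\begin{definition}\label{D1.1}
Let $f$ be a global weak solution to \eqref{A-2}.
\begin{enumerate}
\item We say that $f$ \emph{flocks} if $\int|v-v_c|\di f_t\to0$, and there is a curve $c(t)$ in $\bbr^d$ such that the law of $x-c(t)$ under $f_t$ converges narrowly to a probability measure as $t\to\infty$.
\item Following \cite{HW}, we say that a solution with finite second moments exhibits \emph{weak flocking} if
\[
\sup_{t\ge0}\int|x-x_c-tv_c|^2\di f_t<\infty,\qquad \mathcal E(t):=\int|v-v_c|^2\di f_t\to0 .
\]
\end{enumerate}
\end{definition}

Our main result answers (Q1). \emph{Every weak solution with $\int|v|\di\fin<\infty$ flocks if and only if \eqref{A-3} holds} (Theorem \ref{T2.2}). The hypothesis on the datum is just the one that makes the momentum well defined. At this level of generality the center of mass is the wrong reference point. It can stay at rest while almost every particle travels to infinity in the same direction (Proposition \ref{P3.1}).

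We use instead the frame that moves with the geometric median of the velocities. Let $\G(t)$ be the mean distance of the velocities from this median. Let $m_t(r)$ be the mass of the particles whose initial distance from the origin, plus the length of their path in the moving frame, exceeds $r$. We prove that
\begin{equation}\label{A-5}
\G(t)+\kappa\int_0^\infty\phi(2r)\big[\theta(m_t(r))-\theta(m_0(r))\big]\di r\le\G(0),
\end{equation}
where
\[
\theta(m):=\int_0^m(1-2a)_+\di a .
\]
This is an $L^1$ counterpart of \eqref{A-4}, valid for every weight and every solution (Theorem \ref{T2.1}). The reason behind it is that the directions of the velocity deviations from the median average to zero. Hence any majority of the mass exerts a friction on each particle, however fast the remaining minority may be.

For (Q2), we show that at $\beta=1$ the weight $\jb{x}^pe^{p|v|/\kappa}$ is propagated uniformly in time for every $p>0$. For product data this gives the exact criterion for weak flocking and the exact decay exponent (Theorem \ref{T2.3}). Finally, \eqref{A-5} yields a uniform-in-time mean-field limit, modulo translations, for all data with a first velocity moment (Theorem \ref{T2.4}).

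The paper is arranged as follows. Section \ref{sec:2} collects basic facts and earlier results, and states the main theorems. Section \ref{sec:3} proves \eqref{A-5} and unconditional flocking. Section \ref{sec:4} concerns the critical exponent, and Section \ref{sec:5} concerns well-posedness and the mean-field limit. Section \ref{sec:6} lists what remains open.

\medskip
\noindent\textbf{Gallery of Notation:} We write $\jb{x}=(1+|x|^2)^{1/2}$, $\hat v=v/|v|$ and $a_+=\max\{a,0\}$, and we set $\infty\cdot0=0$. The set of probability measures on $\bbr^{2d}$ with $\int|v|\di f<\infty$ is $\mathcal P_v$. A star denotes an independent copy of a random variable, and $\E_\star$ integrates over the starred variables only. Constants $C$ may depend on the solution, but not on time or on the particle under consideration.

\section{Preliminaries}\label{sec:2}

\subsection{Preparatory materials}\label{sec:2.1}

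\begin{definition}\label{D2.1}
\emph{(Weak solution)} Let $\fin\in\mathcal P_v$. A weak solution to \eqref{A-2} is a narrowly continuous curve $(f_t)_{t\ge0}$ of probability measures with $f_0=\fin$ such that
\begin{equation}\label{B-1}
\int_0^T\Big(\int|v|\di f_t+\iint\phi(|x-x_\star|)|v-v_\star|\di f_t\di f_t\Big)\di t<\infty\qquad\forall\,T>0,
\end{equation}
and such that the equation holds in the sense of distributions.
\end{definition}

For bounded $\phi$, the second term in \eqref{B-1} is controlled by the first. The class contains the solutions studied in \cite{HW,Ma} and the empirical measures of \eqref{A-1}.

We use the superposition principle \cite[Theorem 3.4]{AC} in the following form. Let $\mu_t$ be a narrowly continuous curve of probability measures solving $\partial_t\mu+\nabla\cdot(b\mu)=0$, where $b$ is Borel and $\int_0^T\!\int|b|\di\mu_t\di t<\infty$. Then there is a probability measure on the absolutely continuous integral curves of $b$ whose time marginals are the $\mu_t$.

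Apply this on successive time intervals and concatenate. For every weak solution we obtain a probability space $(\Omega,\PP)$ and a process $(X_t,V_t)_{t\ge0}$ with marginals $f_t$, whose paths are locally absolutely continuous and satisfy
\begin{equation}\label{B-2}
\dot X=V,\qquad \dot V=\kappa\,\E_\star\big[\phi(|X-X_\star|)(V_\star-V)\big].
\end{equation}
We fix such a process. If $\phi$ is bounded and Lipschitz, then $L[f]$ is locally Lipschitz in $(x,v)$ with linear growth. In that case we may take $(\Omega,\PP)=(\bbr^{2d},\fin)$, and the paths are the usual particle trajectories.

\begin{lemma}\label{L2.1}
Let $f$ be a weak solution to \eqref{A-2}.
\begin{enumerate}
\item The map $t\mapsto V_t\in L^1(\Omega)$ is locally absolutely continuous and a.e.\ differentiable. For a.e.\ $t$ and every bounded random vector $\eta$,
\begin{equation}\label{B-3}
\E[\eta\cdot\dot V]=-\frac\kappa2\,\E\E_\star\big[\phi(|X-X_\star|)(\eta-\eta_\star)\cdot(V-V_\star)\big].
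\end{equation}
\item We have $\E V_t=v_c$, and $\E\Psi(V_t)$ is nonincreasing for every convex $\Psi\ge0$. In particular, $(V_t)_{t\ge0}$ is uniformly integrable.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{B-1}, $\dot V$ is locally Bochner integrable with values in $L^1(\Omega)$. Exchanging starred and unstarred variables gives \eqref{B-3}. A constant $\eta$ gives $\E V_t=v_c$.

If $\Psi$ is convex, $C^1$ and Lipschitz, the choice $\eta=\nabla\Psi(V)$ shows that $\E\Psi(V_t)$ is nonincreasing. Mollification and monotone approximation extend this to all convex $\Psi\ge0$. The functions $\Psi(v)=(|v|-K)_+$ give uniform integrability.
\end{proof}

Next we introduce the moving frame. Set
\[
\G(t):=\min_{a\in\bbr^d}\E|V_t-a|.
\]
The minimizers are the \emph{geometric medians} of $V_t$. They form a compact convex set, and $u(t)$ denotes its element of least norm. The function $u$ is Borel, because it is the pointwise limit, as $\varepsilon\downarrow0$, of the continuous minimizers of $\E|V_t-a|+\varepsilon|a|^2$. Moreover,
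\begin{equation}\label{B-4}
|u(t)-v_c|\le\G(t)\le\E|V_0|,\qquad \E|V_t-v_c|\le2\G(t).
\end{equation}
For an arbitrary $x_0\in\bbr^d$, we define
\begin{align*}
c(t)&:=x_0+\int_0^tu(s)\di s,& S_t&:=|V_t-u(t)|,\\
M_t&:=|X_0-x_0|+\int_0^tS_s\di s,& m_t(r)&:=\PP(M_t>r).
\end{align*}
The last two definitions include $t=\infty$. Note that $|X_t-c(t)|\le M_t$.

\subsection{Previous results}\label{sec:2.2}
The following are the closest earlier results. We quote them for comparison only.

\begin{proposition}\label{P2.1}
\emph{\cite{HW}} Let $\phi=\phi_\beta$, and let $\fin$ have a bounded density.
\begin{enumerate}
\item The solution is unique if $\int(|x|^2+e^{\alpha|v|})\di\fin<\infty$ for some $\alpha>0$.
\item For $\beta<1$, weak flocking holds if $\int(|x|^{D_1}+|v|^{D_2})\di\fin<\infty$, where $D_1>\frac{2l}{(l-1)(\gamma-1)}$ and $D_2\ge\max\{D_1,2l\}$ for some $l,\gamma>1$ with $\gamma\beta<1$.
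\item For $\beta=1$, weak flocking holds if $|v|\le P$ on the support of $\fin$, $\int e^{\alpha|x|}\di\fin<\infty$ and $\kappa>2(1+\alpha^{-1})P$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P2.2}
\emph{\cite{Ma}} Let $\phi=\phi_\beta$ with $0<\beta<1$, and suppose that $\int(|x|^2+|v|^q)\di\fin<\infty$ for some $q>2/(1-\beta)$. Then every Lagrangian solution exhibits weak flocking, and its centered spatial marginal converges in $W_2$.
\end{proposition}

\subsection{Description of main results}\label{sec:2.3}
The first theorem does not assume \eqref{A-3}.

\begin{theorem}\label{T2.1}
\emph{(Lyapunov inequality)} For every weak solution to \eqref{A-2}, the function $\G$ is nonincreasing and \eqref{A-5} holds for all $t\in[0,\infty]$. Consequently, for $0<R<R'\le\infty$,
\begin{equation}\label{B-5}
\PP(M_\infty\ge R')\le4\,\PP(|X_0-x_0|>R)+\frac{8\,\G(0)}{\kappa\int_{2R}^{2R'}\phi(r)\di r},
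\end{equation}
provided that the integral is not zero.
\end{theorem}

\begin{theorem}\label{T2.2}
\emph{(Unconditional flocking)} Let $d\ge1$ and $\kappa>0$. Every weak solution to \eqref{A-2} flocks if and only if $\phi$ is long-ranged. In that case $u(t)\to v_c$, and almost every trajectory has finite length in the moving frame:
\[
\int_0^\infty|V_t-u(t)|\di t<\infty\qquad\text{a.s.}
\]
In particular, $X_t-c(t)$ converges almost surely.
\end{theorem}

\begin{remark}\label{R2.1}
We comment on the scope of these two theorems.
\begin{enumerate}
\item Theorem \ref{T2.2} covers $\phi_1$, and weights such as $1/((2+r)\log(2+r))$, with arbitrary spatial tails. The conclusion cannot be upgraded to weak flocking without further assumptions, by Proposition \ref{P3.1} and Theorem \ref{T2.3}.
\item For \eqref{A-1}, estimate \eqref{B-5} confines a prescribed fraction of the particles for all time, with constants independent of $N$ and $d$. For finite symmetric consensus systems, summability of the interactions goes back to Hendrickx and Tsitsiklis \cite{HTs}, but that argument gives constants depending on $N$.
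\item For short-ranged weights, \eqref{B-5} with $R'=\infty$ bounds the mass that fails to join one main flock. The bound is optimal up to the constants. Indeed, for $\phi=\phi_\beta$ with $\beta>1$, two clusters of masses $m<\frac12$ and $1-m$ that start from one point with relative speed $\kappa\int_0^\infty\phi$ separate, and $\G(0)=m\kappa\int_0^\infty\phi$.
\item The proofs of Theorem \ref{T2.1} and of the sufficiency of \eqref{A-3} use only symmetry and a lower bound. They apply verbatim to any symmetric Borel weight $\psi(t,x,x_\star)\ge\phi(|x-x_\star|)$, with $\psi$ in place of $\phi$ in \eqref{A-2} and \eqref{B-1}.
\end{enumerate}
\end{remark}

For the critical exponent, we introduce
\[
\mathcal M_p:=\int\jb{x}^pe^{p|v|/\kappa}\di\fin,\qquad
\Lambda(x,v):=\big(\jb{x\cdot\hat v}+x\cdot\hat v\big)e^{|v|/\kappa}\quad(v\ne0).
\]

\begin{theorem}\label{T2.3}
\emph{(Critical exponent)} Let $\phi=\phi_1$, and let $f$ be a weak solution to \eqref{A-2}.
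\begin{enumerate}
\item If $\mathcal M_p<\infty$ for some $p>0$, then
\begin{equation}\label{B-6}
\sup_{t\ge0}\int\jb{x-c(t)}^pe^{p|v|/\kappa}\di f_t<\infty,\qquad \mathcal E(t)\le C(1+t)^{-p}.
\end{equation}
For $p\ge1$, one may replace $c(t)$ by $x_c+tv_c$. Thus $\mathcal M_2<\infty$ implies weak flocking.
\item Suppose that $\fin$ has finite second moments, normalized so that $x_c=v_c=0$. If $f$ exhibits weak flocking, then
\begin{equation}\label{B-7}
\int_{\{v\ne0\}}\Lambda^2\di\fin<\infty .
\end{equation}
If $\fin$ is a product measure in $(x,v)$, or has bounded spatial support, or is invariant under all orthogonal transformations of $v$, then weak flocking holds if and only if $\mathcal M_2<\infty$.
\item Suppose that $\fin$ is a product measure, $\mathcal E(0)>0$, and $p_*:=\sup\{p:\mathcal M_p<\infty\}>1$. Then
\[
\limsup_{t\to\infty}\frac{\log\mathcal E(t)}{\log t}=-p_* .
\]
\end{enumerate}
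\end{theorem}

\begin{remark}\label{R2.2}
Let $\beta=1$, and consider a product datum with a finite second spatial moment. A bounded or Maxwellian velocity distribution gives weak flocking for every $\kappa>0$. A velocity density proportional to $e^{-\alpha|v|}$ gives weak flocking exactly when $\alpha\kappa>2$. A power-law velocity tail never does, although the solution still flocks by Theorem \ref{T2.2}.
\end{remark}

For the last theorem, let $\mathbf d(\mu,\nu)$ be the infimum of $\E\min\{1,|X-X'|+|V-V'|\}$ over all couplings of $\mu$ and $\nu$. This distance metrizes narrow convergence. Let $\mathcal T_y$ denote spatial translation by $y$.

\begin{theorem}\label{T2.4}
\emph{(Well-posedness and mean-field limit)} Let $\phi=\phi_\beta$ with $0\le\beta\le1$.
\begin{enumerate}
\item For every $\fin\in\mathcal P_v$, problem \eqref{A-2} has exactly one weak solution.
\item Suppose that $f^N_0\in\mathcal P_v$ converges narrowly to $\fin\in\mathcal P_v$, and that $\int|v|\di f_0^N\to\int|v|\di\fin$. Then the corresponding solutions satisfy
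\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \inf_{y\in\bbr^d}\mathbf d(\mathcal T_yf^N_t,f_t)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The second assertion applies almost surely to \eqref{A-1} with independent initial samples from $\fin$. The uniform-in-time limit for compactly supported data is due to Ha, Kim and Zhang \cite{HKZ}, and a finite-time limit under exponential velocity moments is proved in \cite{HW2}. Uniform-in-time Lipschitz stability in Wasserstein distance fails for non-compact data \cite{HWY}. Theorem \ref{T2.4} shows that qualitative stability survives modulo translations.
\end{remark}

\section{Emergence of unconditional flocking}\label{sec:3}
In this section we compute the dissipation of $\G$, and then convert it into a bound on the mass that crosses each level $r$.

\subsection{Dissipation about the median}\label{sec:3.1}
We begin with the standard optimality condition for a geometric median.

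\begin{lemma}\label{L3.1}
For each $t$ there is a random vector $n$ such that
\[
|n|\le1,\qquad \E n=0,\qquad V_t-u(t)=S_tn .
\]
\end{lemma}

\begin{proof}
On $\{S_t>0\}$, put $n=(V_t-u(t))/S_t$. Let $b=\E[n\one_{\{S_t>0\}}]$ and $a=\PP(S_t=0)$. The one-sided derivative of $y\mapsto\E|V_t-y|$ at $u(t)$ in a direction $e$ equals $a|e|-b\cdot e$. It is nonnegative for all $e$, so $|b|\le a$. If $a>0$, put $n=-b/a$ on $\{S_t=0\}$.
\end{proof}

The next lemma is the key estimate. We write $q_t(y,r):=\PP(|X_t-y|>r)$.

\begin{lemma}\label{L3.2}
The function $\G$ is locally absolutely continuous. For a.e.\ $t$, every $y\in\bbr^d$ and every nonnegative random variable $R$,
\begin{equation}\label{C-1}
-\dot\G(t)\ge\kappa\,\E\Big[S_t\,\phi(|X_t-y|+R)\,\big(1-2q_t(y,R)\big)_+\Big].
\end{equation}
\end{lemma}

\begin{proof}
Absolute continuity follows from $|\G(t)-\G(s)|\le\E|V_t-V_s|$. Fix a time $t$ at which $\G$ and $V$ are differentiable and \eqref{B-3} holds. Take $n$ from Lemma \ref{L3.1}. For every $s$,
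\[
\E[n\cdot V_s]=\E[n\cdot(V_s-u(s))]\le\G(s),
\]
with equality at $s=t$. Hence $\dot\G(t)=\E[n\cdot\dot V_t]$.

Since $V-V_\star=Sn-S_\star n_\star$, and $|n|=1$ where $S>0$, we have
\[
(n-n_\star)\cdot(V-V_\star)=(S+S_\star)(1-n\cdot n_\star).
\]
Therefore \eqref{B-3} and symmetry give the identity
\begin{equation}\label{C-2}
\dot\G=-\kappa\,\E\Big[S\;\E_\star\big[\phi(|X-X_\star|)(1-n\cdot n_\star)\big]\Big].
\end{equation}
Now $0\le1-n\cdot n_\star\le2$ and $\E_\star[1-n\cdot n_\star]=1$. Thus, at every point of $\Omega$ and for every $r\ge0$,
\[
\E_\star\big[\one_{\{|X_\star-y|\le r\}}(1-n\cdot n_\star)\big]\ge\big(1-2q_t(y,r)\big)_+ .
\]
On $\{|X_\star-y|\le r\}$ we have $\phi(|X-X_\star|)\ge\phi(|X-y|+r)$. We insert these two bounds into \eqref{C-2}, with $r$ equal to the value of $R$ at the given point.
\end{proof}

Taking $y=c(t)$ and a constant $R$, and using $q_t(c(t),r)\le m_t(r)$, we obtain the following.

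\begin{corollary}\label{C3.1}
If $m_\infty(R_1)\le\frac14$, then
\[
\int_0^\infty\E\big[S_t\,\phi(|X_t-c(t)|+R_1)\big]\di t\le\frac{2\G(0)}{\kappa}.
\]
\end{corollary}

\subsection{Proof of Theorem \ref{T2.1}}\label{sec:3.2}
Lemma \ref{L3.2} shows that $\G$ is nonincreasing. Fix $T<\infty$.

\smallskip
\noindent$\bullet$ Step A.1 (Friction from the inner particles). Apply \eqref{C-1} with $y=c(t)$ and $R=M_t$. Since $|X_t-c(t)|\le M_t$, $\dot M_t=S_t$ and $\theta'(m)=(1-2m)_+$, we find
\begin{equation}\label{C-3}
\G(0)-\G(T)\ge\kappa\,\E\int_0^T\phi(2M_t)\,\theta'\big(m_t(M_t)\big)\,\dot M_t\di t .
\end{equation}

\noindent$\bullet$ Step A.2 (Passage to level sets). Let $\tau_r:=\inf\{t:M_t>r\}$. The path $M$ is nondecreasing and absolutely continuous. For $r\in[M_0,M_T)$ we therefore have $M_{\tau_r}=r$, and $\tau_r<t$ if and only if $M_t>r$. It follows that $r\mapsto\tau_r$ maps Lebesgue measure on $[M_0,M_T)$ to the measure $\dot M_t\di t$ on $[0,T]$.

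By Tonelli's theorem, the right-hand side of \eqref{C-3} equals
\begin{equation}\label{C-4}
\kappa\int_0^\infty\phi(2r)\int_{[0,T)}\theta'(m_t(r))\,\nu_r(\di t)\di r,
\end{equation}
where $\nu_r(J):=\PP(M_0\le r<M_T,\ \tau_r\in J)$. Moreover,
\begin{equation}\label{C-5}
m_t(r)=m_0(r)+\nu_r([0,t)),\qquad 0\le t\le T.
\end{equation}

\noindent$\bullet$ Step A.3 (Cost of crossing one level). Fix $r$, and let $\ell=m_T(r)-m_0(r)$ be the total mass of $\nu_r$. The quantile function $Q(a)=\inf\{t:\nu_r([0,t])\ge a\}$ maps Lebesgue measure on $(0,\ell)$ to $\nu_r$, and it satisfies $\nu_r([0,Q(a)))\le a$. Since $\theta'$ is nonincreasing, \eqref{C-5} gives
\[
\int_{[0,T)}\theta'(m_t(r))\,\nu_r(\di t)\ge\int_0^\ell\theta'(m_0(r)+a)\di a=\theta(m_T(r))-\theta(m_0(r)).
\]
Together with \eqref{C-3} and \eqref{C-4}, this proves \eqref{A-5} for finite times. The case $t=\infty$ follows by monotone convergence.

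\smallskip
\noindent$\bullet$ Step A.4 (Maximal inequality). The function $\theta$ is concave with $\theta(0)=0$ and $\theta(1)=\frac14$, so
\begin{equation}\label{C-6}
m/4\le\theta(m)\le m,\qquad 0\le m\le1.
\end{equation}
The bracket in \eqref{A-5} is nonnegative for all $r$. For $t=\infty$ and $R<r<R'$, it is at least $\frac14\PP(M_\infty\ge R')-m_0(R)$. Since $\int_R^{R'}\phi(2r)\di r=\frac12\int_{2R}^{2R'}\phi$, we obtain \eqref{B-5}. \qed

\subsection{Proof of Theorem \ref{T2.2}}\label{sec:3.3}
Suppose that \eqref{A-3} holds. Taking $R'=\infty$ in \eqref{B-5} and letting $R\to\infty$, we obtain $M_\infty<\infty$ almost surely. Hence $X_t-c(t)$ converges almost surely, and its law converges narrowly.

Next, $T^{-1}\int_0^TS_t\di t\le M_\infty/T\to0$ almost surely. These time averages are uniformly integrable, by Lemma \ref{L2.1} and the boundedness of $u$. Since $\G(t)=\E S_t$ is nonincreasing,
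\[
\G(T)\le\E\Big[\frac1T\int_0^TS_t\di t\Big]\longrightarrow0 .
\]
By \eqref{B-4}, $u(t)\to v_c$ and $\E|V_t-v_c|\to0$.

Conversely, suppose that $\int_1^\infty\phi<\infty$. Let $r$ solve $\dot r=1+\kappa\int_r^\infty\phi$ with $r(0)=1$. Then $\ddot r=-\kappa\phi(r)\dot r$ a.e. For a unit vector $e$, two particles of mass $\frac12$ at $\pm\frac12r(t)e$ therefore form a weak solution. Its velocities do not align, because $\dot r\ge1$. \qed

\subsection{Recoil of the flock}\label{sec:3.4}
We now show that $c(t)$ cannot in general be replaced by the center of mass. The argument uses the well-known first-order reduction of the one-dimensional model \cite{HKPZ}.

\begin{proposition}\label{P3.1}
Let $d=1$, $\phi=\phi_\beta$ with $0<\beta\le1$, and $\Phi(x)=\int_0^x\phi(|r|)\di r$. Let $\fin=\delta_0\otimes\nu$, where $\nu$ has mean zero, is supported in $[-1,\infty)$, has an atom at $-1$, and satisfies $\int\Phi^{-1}(v_+/\kappa)\di\nu=\infty$. Then $\E X_t=0$ for all $t$, while $X_t\to-\infty$ almost surely.
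\end{proposition}

Such measures $\nu$ exist because $\Phi^{-1}$ is superlinear. For $\beta=1$, they can have finite moments of all orders.

\begin{proof}
Conservation of momentum gives $\E X_t=0$. Integrating \eqref{B-2} once, we get $\dot X=V_0-\kappa\E_\star\Phi(X-X_\star)$ with $X_0=0$. Let $\underline X$ be the trajectory with initial velocity $-1$. The comparison principle for this scalar equation gives $X_t\ge\underline X_t$, and hence
\[
V_0-V_t\le\kappa\,\Phi(X_t-\underline X_t).
\]
The trajectory $\underline X$ carries positive mass. By Theorem \ref{T2.2}, $X_t-\underline X_t$ thus converges almost surely to a finite limit $D\ge0$. Also $V_t\to0$ almost surely along a sequence of times. So $D\ge\Phi^{-1}((V_0)_+/\kappa)$ and $\E D=\infty$. Fatou's lemma yields $-\underline X_t=\E[X_t-\underline X_t]\to\infty$, and the claim follows.
\end{proof}

\section{Weak flocking at the critical exponent}\label{sec:4}
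In this section $\phi(r)=\jb{r}^{-1}$, and we prove the three assertions of Theorem \ref{T2.3} in turn.

\subsection{Propagation of moments and decay}\label{sec:4.1}
Suppose that $\mathcal M_p<\infty$. For a single particle damped by a unit mass at rest, the quantity $|v|/\kappa+\log(1+|x|)$ essentially does not increase. Damping estimates of this kind along trajectories are used in \cite{Ma} for $\beta<1$. Here we estimate the quantity in the mean, so that the interactions among distant particles can be symmetrized.

\smallskip
\noindent$\bullet$ Step B.1 (A reference trajectory). Since $\E\log(1+M_0)<\infty$, \eqref{A-5} and \eqref{C-6} give $\int_0^\infty\phi(2r)m_\infty(r)\di r<\infty$. Equivalently, $\E\log(1+M_\infty)<\infty$. Choose one trajectory $(\bar X,\bar V)$ whose value $\bar M_\infty$ is finite, and set
\[
r_t:=|X_t-\bar X_t|,\qquad \sigma_t:=|V_t-\bar V_t|,\qquad b(t):=\E\frac{\sigma_t}{\jb{r_t}} .
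\]
Then $r_t\le N:=M_\infty+\bar M_\infty$ and $\E\log(1+N)<\infty$.

Take $R_1$ as in Corollary \ref{C3.1}. Since $\bar X-c$ is bounded, $\jb{r_t}^{-1}\le C\phi(|X_t-c(t)|+R_1)$. Also $\sigma_t\le S_t+|\bar V_t-u(t)|$. Hence
\begin{equation}\label{D-1}
\int_0^\infty b(t)\di t<\infty,\qquad |\dot{\bar V}|\le\kappa b,
\end{equation}
where the second bound follows from \eqref{B-2}. In particular, $\bar V$ is bounded.

\smallskip
\noindent$\bullet$ Step B.2 (A pointwise inequality). Define $h(r):=\E\log\big(1+\frac{r}{1+N}\big)$ for $r\ge0$. Then
\begin{equation}\label{D-2}
h'(r)=\E\frac1{1+r+N}\le\frac1{1+r},\qquad \log(1+r)-C\le h(r)\le\log(1+r).
\end{equation}
Put $Z_t:=\sigma_t/\kappa+h(r_t)$. By \eqref{B-2} and \eqref{D-1}, for a.e.\ $t$,
\[
\dot\sigma/\kappa\le\E_\star\big[\phi(|X-X_\star|)(\sigma_\star-\sigma)\big]+b,\qquad \dot r\le\sigma .
\]
We split $\phi(|X-X_\star|)=k+\delta$, where $k:=(1+r+r_\star)^{-1}$. Both parts are symmetric in the two particles. Since $|r-r_\star|\le|X-X_\star|\le r+r_\star$,
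\[
0\le\delta\le\min\{1,|r-r_\star|^{-1}\}.
\]
Moreover, $\E_\star[k\sigma_\star]\le b$, and $\E_\star k\ge h'(r)$ because $r_\star\le N_\star$. The friction due to $k$ thus absorbs the growth of $h(r)$, and we obtain
\begin{equation}\label{D-3}
\dot Z\le\E_\star[\delta(\sigma_\star-\sigma)]+2b .
\end{equation}

\noindent$\bullet$ Step B.3 (Symmetrization). For $K>0$, define $\Psi$ on $[0,\infty)$ by $\Psi(0)=1$ and $\Psi'(z)=pe^{p\min\{z,K\}}$. Then $\Psi$ is Lipschitz, $\Psi'\le p\Psi$, and
\[
0\le\Psi'(z)-\Psi'(z_\star)\le p\,\Psi'(z)(z-z_\star)\qquad\text{for }z>z_\star .
\]
By \eqref{D-3} and the symmetry of $\delta$,
\[
\frac{\di}{\di t}\E\Psi(Z)\le\E\E_\star\Big[\one_{\{Z>Z_\star\}}\,\delta\,\big(\Psi'(Z)-\Psi'(Z_\star)\big)(\sigma_\star-\sigma)\Big]+2b\,\E\Psi'(Z).
\]
The integrand can be positive only where $Z>Z_\star$ and $\sigma_\star>\sigma$. There $r>r_\star$, and by \eqref{D-2},
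\[
Z-Z_\star\le h(r)-h(r_\star)\le\frac{r-r_\star}{1+r_\star}.
\]
Since $\delta\,(r-r_\star)\le1$, the integrand is at most $p\Psi'(Z)\sigma_\star/(1+r_\star)$. Therefore
\[
\frac{\di}{\di t}\E\Psi(Z)\le(p+2)\,b\,\E\Psi'(Z)\le p(p+2)\,b\,\E\Psi(Z).
\]
We apply Gr\"onwall's lemma with \eqref{D-1}, and let $K\to\infty$. This gives $\sup_t\E e^{pZ_t}\le C\,\E e^{pZ_0}\le C\mathcal M_p$.

Since $\bar X-c$ and $\bar V$ are bounded, \eqref{D-2} now yields the first estimate in \eqref{B-6}. If $p\ge1$, then $|x_c+tv_c-c(t)|\le\E|X_t-c(t)|\le C$, so the center may be changed.

\smallskip
\noindent$\bullet$ Step B.4 (Decay of the variance). We use the effective region argument of \cite{HW}. The uniform bound just proved allows a region that grows linearly, with a small slope $\varepsilon$. Let $B=\{|X_t-c(t)|>\varepsilon t\}$. Then
\[
\E\E_\star\big[\one_B|V-V_\star|^2\big]\le C\,\E\big[\one_B(1+|V|^2)\big]\le C_\varepsilon t^{-p}.
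\]
If $t\ge1/\varepsilon$ and both particles lie outside $B$, then $\phi(|X-X_\star|)\ge(3\varepsilon t)^{-1}$. Since $V$ is bounded in $L^2$, the energy identity holds, and
\[
\dot{\mathcal E}=-\kappa\,\E\E_\star\big[\phi(|X-X_\star|)|V-V_\star|^2\big]\le-\frac{2\kappa}{3\varepsilon t}\big(\mathcal E-C_\varepsilon t^{-p}\big).
\]
Choosing $2\kappa/(3\varepsilon)=p+1$, we get $\frac{\di}{\di t}(t^{p+1}\mathcal E)\le C$. This completes the proof of the first assertion.

\subsection{Necessity of the exponential moment}\label{sec:4.2}
From now on we assume $x_c=v_c=0$, which is possible by Galilean invariance. We set
\[
I(t):=\kappa\int_0^t\E|V_s|\di s\le2\kappa\int_0^t\G(s)\di s .
\]

\begin{lemma}\label{L4.1}
Suppose that $\sup_t\E|X_t|^p<\infty$ and $\E|V_0|^q<\infty$, where $p,q>1$. Then $\G(t)\le C(1+t)^{-\gamma}$ with $\gamma=p(1-1/q)$.
\end{lemma}

\begin{proof}
Apply \eqref{C-1} with $y=0$ and a large constant $R$. This gives $\dot\G\le-c_0\E[S/\jb{X}]$ for some $c_0>0$. By Lemma \ref{L2.1} and \eqref{B-4}, $S_t$ is bounded in $L^q$. H\"older's inequality then gives $\E[S\one_{\{\jb{X}>\varepsilon t\}}]\le C_\varepsilon t^{-\gamma}$. Hence
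\[
\dot\G\le-\frac{c_0}{\varepsilon t}\big(\G-C_\varepsilon t^{-\gamma}\big).
\]
Choose $c_0/\varepsilon=\gamma+1$ and integrate.
\end{proof}

We write the equation for a trajectory issued from $(x,v)$ as
\begin{equation}\label{D-4}
\dot V=-\kappa\,a(t,X)V+F,\qquad a(t,y):=\E\phi(|y-X_t|),
\end{equation}
where $F:=\kappa\E_\star[\phi(|X-X_\star|)V_\star]$ satisfies $|F|\le\dot I$. By Duhamel's formula,
\begin{equation}\label{D-5}
V_t=\lambda_tv+\vartheta_t,\qquad \lambda_t=e^{-\kappa\int_0^ta(s,X_s)\di s},\qquad|\vartheta_t|\le\int_0^t|F|\di s\le I(t).
\end{equation}

\begin{lemma}\label{L4.2}
Suppose that $\sup_t\E|X_t|^p<\infty$ for some $p\in(1,2]$. For a trajectory issued from $(x,v)$ with $v\neq0$, let $\xi=X\cdot\hat v$ and $w=V\cdot\hat v$. Let $t_*\le\infty$ be the first zero of $w$. Then
\begin{align}
w(t)+\kappa\arsinh\xi(t)&\ge\kappa\log\Lambda(x,v)-C-I(t), && t\le t_*,\label{D-6}\\
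\log\jb{X_t}&\ge\log\Lambda(x,v)-C(1+I(t)), && t\ge t_*.\label{D-7}
\end{align}
\end{lemma}

\begin{proof}
We first claim that, for some $c_1>0$,
\begin{equation}\label{D-8}
c_1\jb{y}^{-1}\le a(t,y)\le\jb{y}^{-1}+C\jb{y}^{-p}.
\end{equation}
The lower bound follows from Jensen's inequality, since $\E\jb{y-X_t}\le\jb{y}+C$. For the upper bound, note that
\[
\phi(|y-X_t|)\le\jb{y}^{-1}+2|X_t|\jb{y}^{-2}\qquad\text{on }\{|X_t|\le\jb{y}/2\},
\]
and that the complement of this event has probability at most $C\jb{y}^{-p}$.

For $t\le t_*$ we have $w=\dot\xi\ge0$ and $\jb{\xi}\le\jb{X}$. Thus
\[
\dot w\ge-\kappa\big(\jb{\xi}^{-1}+C\jb{\xi}^{-p}\big)\dot\xi-\dot I .
\]
The function $\jb{\xi}^{-p}$ is integrable on $\bbr$, and $w(0)+\kappa\arsinh\xi(0)=\kappa\log\Lambda$. Integration gives \eqref{D-6}.

Suppose that $t_*<\infty$. Since $\arsinh\xi\le\log(2\jb{X})$, \eqref{D-6} implies \eqref{D-7} at $t=t_*$. At that time $V$ is orthogonal to $v$, so \eqref{D-5} gives $|V_{t_*}|\le I(t_*)$. Integrating $\frac{\di}{\di t}|V|\le-\kappa a|V|+\dot I$, we find $\kappa\int_{t_*}^ta|V|\di s\le I(t)$. By \eqref{D-8},
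\[
\Big|\frac{\di}{\di t}\log\jb{X}\Big|\le\frac{|V|}{\jb{X}}\le\frac{a|V|}{c_1}.
\]
Hence \eqref{D-7} holds for all $t\ge t_*$.
\end{proof}

We now prove the second assertion of Theorem \ref{T2.3}. Suppose that weak flocking holds. We will use the elementary bound
\begin{equation}\label{D-9}
\Lambda(x,v)\ge\frac{e^{|v|/\kappa}}{2\jb{x}} .
\end{equation}

\noindent$\bullet$ Step C.1 (Higher velocity moments). Lemma \ref{L4.1} with $p=q=2$ gives $I(t)\le C\log(2+t)$. We claim that there is a constant $K$ such that, for all $T\ge2$,
\[
|x|\le T\quad\text{and}\quad|v|\ge K\log T\qquad\Longrightarrow\qquad\jb{X_T}\ge T .
\]
By \eqref{D-9}, $\log\Lambda\ge(K/\kappa-C)\log T$ for such $(x,v)$. If $t_*\le T$, the claim follows from \eqref{D-7} once $K$ is large.

If $t_*>T$, then $\xi$ increases on $[0,T]$. If we had $\xi(T)<T$, then \eqref{D-6} would give $w\ge2$ on $[0,T]$ for large $K$. This would force $\xi(T)\ge-T+2T=T$, a contradiction. The claim follows, and so
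\[
\PP(|V_0|\ge K\log T)\le\PP(|X_0|>T)+\PP(\jb{X_T}\ge T)\le CT^{-2}.
\]
In particular, $\E|V_0|^4<\infty$.

\smallskip
\noindent$\bullet$ Step C.2 (The sharp moment). Lemma \ref{L4.1} with $p=2$ and $q=4$ gives $\G(t)\le C(1+t)^{-3/2}$, so $I$ is bounded. Then \eqref{D-6} and \eqref{D-7} show that
\[
\Lambda(X_0,V_0)\le C\jb{X_t}e^{|V_t|/\kappa}\qquad\text{for all }t\ge0\text{ on }\{V_0\ne0\}.
\]
Choose $t_j\to\infty$ such that $V_{t_j}\to0$ almost surely. Fatou's lemma and the bound on $\E\jb{X_{t_j}}^2$ give \eqref{B-7}.

\smallskip
\noindent$\bullet$ Step C.3 (The three classes of data). By \eqref{B-7} and \eqref{D-9}, $\int\jb{x}^{-2}e^{2|v|/\kappa}\di\fin<\infty$. If $\fin$ is a product or has bounded spatial support, this and $\int|x|^2\di\fin<\infty$ imply $\mathcal M_2<\infty$.

The average of $(\jb{x\cdot\omega}+x\cdot\omega)^2$ over unit vectors $\omega$ is at least $1+|x|^2/d$. Hence \eqref{B-7} also implies $\mathcal M_2<\infty$ for data that are invariant under orthogonal transformations of $v$. In all three cases the converse is the first assertion.

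\subsection{Optimality of the decay exponent}\label{sec:4.3}
We turn to the third assertion. The inequality ``$\le$'' follows from \eqref{B-6}. For the reverse inequality, suppose that $\mathcal E(t)\le Ct^{-\gamma}$ for some $\gamma>0$. It suffices to show that $\gamma\le p_*$.

Fix $p$ with $1<p<\min\{2,p_*\}$. By the first assertion, $\E[\jb{X_t}^pe^{p|V_t|/\kappa}]$ is bounded. Lemma \ref{L4.1} with a large $q$ gives $I_\infty:=\sup_tI(t)<\infty$. By \eqref{D-5}, $|V_t|\le|v|+I_\infty$.

\smallskip
\noindent$\bullet$ Case D.1 (Fast particles). Fix $\varepsilon>0$, and choose $R_0$ with $\PP(|X_0|\le R_0)>0$. Consider $|x|\le R_0$ and $|v|\ge(1+\varepsilon)\kappa\log t$, where $t$ is large. For $s\le\min\{t,t_*\}$ we have $\xi(s)\le R_0+t(|v|+I_\infty)$. Then \eqref{D-6} and \eqref{D-9} give
\[
w(s)\ge|v|-\kappa\log t-\kappa\log|v|-C\ge\frac{\varepsilon|v|}{1+\varepsilon}-\kappa\log|v|-C\ge1 .
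\]
Hence $t_*>t$ and $|V_t|\ge1$. By independence,
\[
\PP\big(|V_0|\ge(1+\varepsilon)\kappa\log t\big)\le C\mathcal E(t)\le Ct^{-\gamma}.
\]
Since $\varepsilon$ is arbitrary, $\E e^{q|V_0|/\kappa}<\infty$ for all $q<\gamma$.

\smallskip
\noindent$\bullet$ Case D.2 (Distant particles). Since $\mathcal E(0)>0$, there is $\eta>0$ with $\PP(\eta\le|V_0|\le\eta^{-1})>0$. Let $K=2(\eta^{-1}+I_\infty)$, and consider $\eta\le|v|\le\eta^{-1}$ and $|x|\ge Kt$. Then $|X_s|\ge Kt/2$ for $s\le t$. By \eqref{D-8}, $\lambda_t\ge c_2$ for a constant $c_2>0$.

Splitting the expectation in $F$ according to whether $|X_\star|\le Kt/4$, we get
\[
|F(s)|\le Ct^{-1}\dot I(s)+Ct^{-p},\qquad s\le t.
\]
Thus $|\vartheta_t|\le C(t^{-1}+t^{1-p})$, and \eqref{D-5} gives $|V_t|\ge c_2\eta/2$ for large $t$. By independence, $\PP(|X_0|\ge Kt)\le C\mathcal E(t)\le Ct^{-\gamma}$. Hence $\E\jb{X_0}^q<\infty$ for all $q<\gamma$.

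\smallskip
The two cases and independence show that $\mathcal M_q<\infty$ for all $q<\gamma$. Therefore $\gamma\le p_*$, and Theorem \ref{T2.3} is proved. \qed

\section{Well-posedness and uniform-in-time mean-field limit}\label{sec:5}
In this section we prove Theorem \ref{T2.4}. Let $\phi=\phi_\beta$, and let $\mathfrak m$ be a bound for the first velocity moments of the initial data under consideration. By Lemma \ref{L2.1} and Duhamel's formula,
\begin{equation}\label{E-1}
V_t=\lambda_tv+\vartheta_t,\qquad e^{-\kappa t}\le\lambda_t\le1,\qquad|\vartheta_t|\le\kappa\mathfrak mt,\qquad|\dot V|\le\kappa(|V|+\mathfrak m).
\end{equation}

\subsection{Uniqueness of weak solution}\label{sec:5.1}
As in \cite{CY,HW}, we compare trajectories issued from the same point. To avoid exponential moments, we use the fact that a fast particle spends little time near a slow one. This mechanism is familiar from the Vlasov--Poisson system \cite{Sc}.

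Let $(X,V)$ and $(\tilde X,\tilde V)$ be the trajectories of two solutions, both defined on $(\bbr^{2d},\fin)$. For $T\le1/(2\kappa)$, set
\[
\Delta:=\sup_{t\le T}\E|V_t-\tilde V_t|,\qquad D:=\int_0^T|V_t-\tilde V_t|\di t .
\]
Then $\Delta<\infty$, $\E D\le T\Delta$, and $|X_t-\tilde X_t|\le D$ on $[0,T]$.

The function $g(r)=\beta\jb{r}^{-1-\beta}$ is nonincreasing, integrable and at most one, and $|\phi'|\le g$. Put
\[
Y^\alpha:=\alpha(X-X_\star)+(1-\alpha)(\tilde X-\tilde X_\star),\qquad H:=\int_0^1g(|Y^\alpha|)\di\alpha .
\]
The weights $\phi(|X-X_\star|)$ and $\phi(|\tilde X-\tilde X_\star|)$ differ by at most $(D+D_\star)H$. Subtracting the equations \eqref{B-2} and using the symmetry of $H$, we obtain
\begin{equation}\label{E-2}
\Delta\le2\kappa\,\E D+2\kappa\,\E\Big[D\;\E_\star\int_0^TH|V-V_\star|\di t\Big].
\end{equation}

On $[0,T]$, \eqref{E-1} gives $\lambda_t\ge\frac12$ and $|\vartheta_t|\le\mathfrak m$ for both solutions. We distinguish two cases.

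If $|v|\le4(|v_\star|+2\mathfrak m)$, the time integral in \eqref{E-2} is at most $5T(|v_\star|+2\mathfrak m)$. Otherwise,
\[
\dot Y^\alpha\cdot\hat v\ge\frac{|v|}2-|v_\star|-2\mathfrak m\ge\frac{|v|}4,\qquad |V-V_\star|\le\frac54|v|\le5\,\dot Y^\alpha\cdot\hat v .
\]
Since $g(|Y^\alpha|)\le g(|Y^\alpha\cdot\hat v|)$, the time integral is then at most $5\int_\bbr g(|\xi|)\di\xi$.

In both cases the bound does not involve $(x,v)$, and it is integrable in $v_\star$. Thus $\Delta\le CT\Delta$, where $C$ depends only on $\kappa$, $\beta$ and $\mathfrak m$. So $\Delta=0$ for small $T$. The first velocity moment does not increase, so the argument can be repeated with the same time step. This proves uniqueness.

\subsection{Existence and convergence on finite intervals}\label{sec:5.2}
Let $f^N$ be weak solutions whose data converge as in Theorem \ref{T2.4}(2). By \eqref{E-1} and the Arzel\`a--Ascoli theorem, the laws of their trajectories are tight in $C([0,\infty);\bbr^{2d})$. By Skorokhod's representation theorem, we may assume that the trajectories converge locally uniformly and almost surely along a subsequence.

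The variables $|V_0^N|$ are uniformly integrable. By \eqref{E-1}, so are the variables $\sup_{t\le T}|V^N_t|$. Hence $\E\sup_{t\le T}|V_t^N-V_t|\to0$. Since $\phi$ is bounded and continuous, we can pass to the limit in the integral form of \eqref{B-2}. The marginals of the limit form a weak solution with datum $\fin$.

Taking for $f^N$ the empirical measures of \eqref{A-1}, with initial data approximating $\fin$, proves existence. In general, uniqueness shows that the whole sequence satisfies
\begin{equation}\label{E-3}
\sup_{t\le T}\mathbf d(f_t^N,f_t)\to0,\qquad \G^N(T)\to\G(T)\qquad\text{for every }T<\infty .
\end{equation}

\subsection{Large times}\label{sec:5.3}
Fix $\varepsilon\in(0,\frac1{20})$. By Theorem \ref{T2.2}, we can choose $R$ and then $T$ such that
\[
f_T\big(|x-c(T)|\ge R\big)<\varepsilon,\qquad \G(T)<\varepsilon\min\Big\{1,\frac{\kappa\phi(2R+2)}4\Big\}.
\]
By \eqref{E-3}, $f^N_T$ and $\G^N(T)$ satisfy the same two inequalities for large $N$, with the same point $c(T)$.

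Restart $f^N$ at time $T$ with $x_0=c(T)$, and let $M'_\infty$ be the corresponding variable. Estimate \eqref{B-5} with $R'=R+1$ gives $\PP(M'_\infty\ge R+1)\le5\varepsilon\le\frac14$. Corollary \ref{C3.1} with $R_1=R+1$ then gives
\[
\E\Big[\one_{\{M'_\infty<R+1\}}\int_T^\infty S^N_t\di t\Big]\le\frac{2\G^N(T)}{\kappa\phi(2R+2)}\le\varepsilon .
\]
By \eqref{B-4}, we also have $\E|V^N_t-V^N_T|\le4\varepsilon$ for $t\ge T$. Hence, with $y^N(t)=-\int_T^tu^N(s)\di s$,
\[
\mathbf d\big(\mathcal T_{y^N(t)}f^N_t,\,f^N_T\big)\le10\varepsilon\qquad\text{for all }t\ge T.
\]
The same estimate holds for $f$. Since $\mathbf d$ is translation invariant,
\[
\sup_{t\ge T}\inf_y\mathbf d(\mathcal T_yf^N_t,f_t)\le20\varepsilon+\mathbf d(f_T^N,f_T).
\]
Together with \eqref{E-3}, this proves Theorem \ref{T2.4}. \qed

\section{Conclusion}\label{sec:6}
For nonincreasing weights, the condition $\int^\infty\phi=\infty$ characterizes unconditional flocking among all probability measures with a finite first velocity moment, just as it does for finitely many particles. The tails of the datum affect the moments of the flock, its displacement from the center of mass and the rate of convergence, but they cannot prevent its formation. At the critical exponent we identified the moment that governs weak flocking, and the decay exponent for product data with $p_*>1$.

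Some questions remain. When positions and velocities are arbitrarily correlated, a gap is left between the necessary condition \eqref{B-7} and the sufficient condition $\mathcal M_2<\infty$. Our proof also relies on the symmetry and linearity of the interaction. It does not cover the Motsch--Tadmor or relativistic models, nor weights that vanish at short distances.

\end{document}
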